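\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[sc,osf]{mathpazo}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\risk}{\mathfrak P}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ii}{\mathrm i}

\title{A short proof of the recovery boundary for aggregated relational data:\\
what does one swap reveal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tseng's recovery boundary for
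aggregated relational data. Each node of a two-community network reports
its number of contacts in each of $K$ groups of size $m$, and group $k$
has community imbalance $b_k$. The theorem says that the link
probabilities can be estimated consistently exactly when
$\sum_k b_k^2/m+K/m^2\to\infty$. We derive impossibility from one Fisher
information bound for a rectangular block of edges. That bound serves
within and between groups, balanced or not, and replaces the likelihood
expansions of the original proof. For sufficiency we use a weighted count
or the sine of a sum of two counts. The argument covers every group size
and every fixed signal, so it also removes the divisibility and
weak-signal assumptions.
\end{abstract}

\section{Introduction}
Suppose a school has $K$ classes of $m$ pupils, and each pupil is asked
how many friends they have in each class. The answers are aggregated
relational data \citep{breza2020using}. The pupils also form two hidden
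communities of equal size. Two of them are friends with probability
$1/2+\kappa$ if they share a community and $1/2-\kappa$ if they do not.
Can one round of answers tell us which probability applies to most pairs?
\citet{tseng2026} settled this question. If $b_k$ is the excess of one
community over the other in class $k$, consistent estimation is possible
precisely when $\sum_kb_k^2/m+K/m^2\to\infty$.

The demanding half of this result is impossibility. It requires showing
that the joint law of all answers cannot reliably detect a swap of two
classmates' labels. The original proof constructs one auxiliary
observation for edges between groups and another for edges within a
group, and expands their likelihood ratios to all orders. It then extends
both constructions to unbalanced groups, where it also needs coefficient
estimates, two tail bounds and a local bound on binomial masses
\citep[Appendices B and C]{tseng2026}. Sufficiency is obtained by
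separating all pairs of count laws and analyzing maximum likelihood
(Appendices D and E there). We prove the same theorem without these
steps.

\paragraph{What one swap changes.}
Consider the four edges from the two swapped nodes to a pair of nodes with
opposite labels. The swap changes the law of their counts by a
third-order finite difference. Other edges smooth each of its three
directions, at a gain of order $m^{-1/2}$ per direction. We carry out the
swap gradually, so only a first derivative has to be bounded. This
derivative has one term of size $m^{-3/2}$ for each pair. By moving half
of the pairs at a time we make these terms orthogonal, and their sum has
size $m^{-1}$. An unpaired node contributes a first-order difference, of
size $m^{-1/2}$. The squared Hellinger distance from group $k$ is thus
$O(b_k^2/m+m^{-2})$.

One further device completes the lower bound. We cut each group into a
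fixed number of parts. The edges inside a group then supply rectangular
blocks too, and each block carries so little information that the
Hellinger bound already gives a positive overlap.

\paragraph{Related work.}
\citet{breza2023consistently} and \citet{davison2026spectral} recover
communities from counts when their mean responses differ.
\citet{davison2026lower} find the threshold for exact recovery at
logarithmic degree. For the boundary considered here, the only earlier
proof we know is that of \citet{tseng2026}.

Several of our ingredients come from that paper: within-group swaps, the
pairing of opposite columns, the three signs describing an odd $2\times2$
array, and the hiding of a sign among fair signs carried by short paths.
The use of the shared edge as a signal, its detection by bounded
exponentials and the change of measure for node activity are also
Tseng's. We prove every fact we use from this list. What we add is the
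two-stage interpolation with orthogonal terms, the cutting of the survey
into small blocks, and the direct argument for sufficiency.

The remaining tools are classical. They are the extraction of a fair sign
from a random variable \citep{mineka1973,aizenman2009}, the control of
Hellinger distance by Fisher information \citep{ibragimov1981}, Assouad's
method \citep{yu1997}, and Bernstein's inequality with a union bound over
sign vectors, as in \citet[Lemma~4.1]{guedon2016}.

\section{Reports, risk and the recovery boundary}\label{sec:model}
Known groups $G_1,\ldots,G_K$ of common size $m$ partition a set of $r=Km$
nodes, and $T_{ik}=\one_{\{i\in G_k\}}$. Node $i$ has a label
$s_i\in\{-1,1\}$ and an activity $\alpha_i\in\R$. The adjacency matrix $A$
is symmetric with zero diagonal. Its entries above the diagonal are
independent Bernoulli variables with means
\[
 p_{ij}=\sigma(\alpha_i+\alpha_j+\tau s_is_j),\qquad
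 \sigma(x)=(1+e^{-x})^{-1}.
\]
The signal $\tau>0$ is known. Put $\kappa=\sigma(\tau)-1/2$ and
$P_{\alpha,s}=\E_{\alpha,s}A$. We observe only $Y=AT$.

The composition of $s$ is $b=T^\top s$, and $b$ is feasible if it arises
from some $s$ with $\sum_is_i=0$. For feasible $b$ and $M\ge0$, define
\begin{gather*}
 \Theta_r(M;b)=\Big\{(\alpha,s):T^\top s=b,\quad
       \tfrac14\sum_{i<j}(\alpha_i+\alpha_j)^2\le M^2\Big\},\\
 L_r(\widehat P,P)=\frac1{r(r-1)}\sum_{i\ne j}(\widehat p_{ij}-p_{ij})^2,
 \qquad
 \risk^Y_{r,b}(T)=\inf_{\widehat P}\sup_{\Theta_r(M;b)}
       \E_{\alpha,s}L_r(\widehat P,P_{\alpha,s}).
\end{gather*}
As in \citet{tseng2026}, the infimum is over possibly randomized
estimators with access to $Y,T,\tau$ and $b$. The alignment and the
resolution are
\[
 \Lambda=\Lambda(b)=\|b\|_2^2/m,\qquad \rho=K/m^2=r/m^3 .
\]

\begin{theorem}[Recovery boundary]\label{thm:main}
Fix $M\ge0$ and $\tau>0$. Along any sequence of designs and feasible
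compositions with $r\to\infty$, we have $\risk^Y_{r,b}(T)\to0$ if and only
if $\Lambda+\rho\to\infty$. If $\Lambda+\rho$ is bounded, then
$\liminf\risk^Y_{r,b}(T)>0$.
\end{theorem}

Theorem~2.1 of \citet{tseng2026} is the case in which $m$ is divisible by
four and $\tau\le\operatorname{atanh}(1/16)$. We deduce the two directions
from two statements about zero activity.

For mass functions $p,p'$, write $h(p,p')=\|\sqrt p-\sqrt{p'}\|_2$ for the
Hellinger distance and $\aff(p,p')=\sum_y\sqrt{p(y)p'(y)}=1-h^2(p,p')/2$
for the affinity. Let $Q_s$ be the law of $Y$ at $(0,s)$. A \emph{swap}
exchanges two opposite labels in the same group.

\begin{proposition}[One swap in the whole survey]\label{prop:swap}
For each $B\ge0$ there are constants $C$ and $m_0$, depending only on $B$
and $\tau$, with the following property. If $m\ge m_0$, and $s,s'$ differ
by a swap and have alignment $\Lambda\le B$, then
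\[
 \aff(Q_s,Q_{s'})\ge e^{-C(\Lambda+\rho)} .
\]
\end{proposition}

\begin{proposition}[Estimation at a given composition]\label{prop:upper}
For each feasible $b$ there is a sign estimate $\widehat s$, computed from
$Y,T,\tau,b$, such that every $s$ with composition $b$ satisfies
\[
 \E_{0,s}L_r(P_{0,\widehat s},P_{0,s})
 \le\frac{C_\tau}{\max\{\Lambda,\sqrt\rho\}} .
\]
\end{proposition}

Section~\ref{sec:lower} proves Proposition~\ref{prop:swap} and necessity.
Section~\ref{sec:upper} proves Proposition~\ref{prop:upper} and
sufficiency. Positive constants $C_\tau,c_\tau$ depend only on $\tau$ and
may vary between lines.

Both sections use the edge signs $X_{ij}=2A_{ij}-1$. At zero activity,
\[
 \E X_{ij}=ws_is_j,\qquad w=2\kappa\in(0,1),
\]
and $X_{ij}$ takes each value with probability at least
$\epsilon=(1-w)/2$.

\section{Information in one swap}\label{sec:lower}
Activity is zero in this section, and an edge means any unordered pair of
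nodes. For a set $E$ of edges, define its signed degree vector by
\[
 D(E)=\sum_{\{i,j\}\in E}X_{ij}(e_i+e_j),
\]
where $e_1,\ldots,e_r$ is the standard basis of $\R^r$. For a fixed array
$x$ of edge signs, $D(x)$ denotes the same sum.

Let $u,v$ be the swapped nodes, and let $I,J$ be disjoint sets of other
nodes. Consider the block $E=(\{u,v\}\cup I)\times J$, with rows
$\{u,v\}\cup I$ and columns $J$. Knowing $D(E)$ is the same as knowing its
row and column totals. Write $Q_\pm$ for the law of $D(E)$ when
$(s_u,s_v)=\pm(1,-1)$, with the remaining labels fixed. An \emph{opposite
pair} consists of two nodes with different labels.

\begin{proposition}[One block]\label{prop:block}
Let $n\ge1$ be an integer and $|I|\ge3n$. Suppose $J$ is partitioned into
$d$ single nodes and between $2n$ and $3n$ opposite pairs. Then
\[
 h^2(Q_+,Q_-)\le C_0\left(\frac{d^2}{n}+\frac1{n^2}\right),
\]
where $C_0$ depends only on $\tau$.
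\end{proposition}

\paragraph{The swap as a finite difference.}
Call each single node and each pair in this partition a \emph{unit}. The
\emph{array} of a unit $U$ consists of the signs on the edges from
$\{u,v\}$ to $U$. Let $\mu^U_\pm$ be its two laws. A single node has order
$\nu=1$, and a pair $(j,j')$ with $s_j=1$, $s_{j'}=-1$ has order $\nu=3$.
The directions of a unit are the first $\nu$ of
\[
 \delta_1=e_u-e_v,\qquad \delta_2=e_j-e_{j'},\qquad
 \delta_3=e_u+e_v+e_j+e_{j'} .
\]

\begin{lemma}[Finite differences]\label{lem:difference}
A unit $U$ of order $\nu$ has distinct arrays $x(\xi)$, indexed by
$\xi\in\{-1,1\}^\nu$, with $D(x(\xi))=\sum_a\xi_a\delta_a$. There is a
constant $c_U\in[-2,2]$ such that, for every function $f$ and uniform
$\xi$,
\begin{equation}\label{eq:difference}
 \sum_x\{\mu^U_+(x)-\mu^U_-(x)\}f(D(x))
 =c_U\,\E\Big[\xi_1\cdots\xi_\nu\,f\Big(\sum_a\xi_a\delta_a\Big)\Big].
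\end{equation}
\end{lemma}

\begin{proof}
For a single node $j$ we have
$\mu^U_+(x)-\mu^U_-(x)=ws_j(x_{uj}-x_{vj})/2$. Take
$x(\xi)=(\xi_1,-\xi_1)$ and $c_U=2ws_j$.

For a pair, put $\chi=(x_{uj}-x_{uj'}-x_{vj}+x_{vj'})/2$. Then
\[
 \mu^U_\pm(x)=\tfrac1{16}(1+w)^{2\pm\chi}(1-w)^{2\mp\chi}.
\]
Arrays with $\chi=0$ contribute nothing to \eqref{eq:difference}. The two
arrays with $\chi=\pm2$ are checkerboards. Both have $D(x)=0$, so their
contributions cancel. In the other eight arrays one entry differs from
the remaining three, $\chi=\pm1$, and
$\mu^U_+(x)-\mu^U_-(x)=w(1-w^2)\chi/4$.

Let $x(\xi)$ have three entries equal to $\xi_3$. Place the exceptional
entry in row $v$ exactly when $\xi_1=\xi_3$, and in column $j'$ exactly
when $\xi_2=\xi_3$. The row sums are then $\xi_3\pm\xi_1$, the column sums
are $\xi_3\pm\xi_2$, and $\chi=-\xi_1\xi_2\xi_3$. This proves both claims
with $c_U=-2w(1-w^2)$.
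\end{proof}

Each sign in \eqref{eq:difference} will be hidden by independent noise in
its own direction.

\begin{lemma}[Hiding a sign]\label{lem:hide}
Let $\xi$ be a fair sign and $N_1,\ldots,N_n$ finitely valued random
vectors, all independent. Suppose each $N_l$ takes each of the values
$\delta\ne0$ and $-\delta$ with probability at least $\eta>0$. Put
$S=\xi\delta+\sum_lN_l$ and $\bar\xi=\E(\xi\mid S)$. Then $\E\bar\xi=0$
and $\E\bar\xi^{\,2}\le1/(2\eta n)$.
\end{lemma}

\begin{proof}
Clearly $\E\bar\xi=\E\xi=0$. Generate each $N_l$ by tossing a coin. With
probability $2\eta$ let it be $\delta$ times a new fair sign, and
otherwise draw it from the rest of its law. This creates
$L\sim\operatorname{Bin}(n,2\eta)$ new signs. Reveal the coins, the
vectors of the second kind, and the sum $\Sigma$ of $\xi$ and the new
signs. These data determine $S$. By symmetry, the conditional mean of
$\xi$ given them is $\Sigma/(L+1)$. Jensen's inequality gives
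\[
 \E\bar\xi^{\,2}\le\E\frac{\Sigma^2}{(L+1)^2}=\E\frac1{L+1}
 =\int_0^1(1-2\eta+2\eta x)^n\,dx\le\frac1{2\eta n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Divide the units into two families, each containing at least $n$ pairs.
Pass from $Q_-$ to $Q_+$ in two stages, changing $\mu^U_-$ to $\mu^U_+$
for one family in each stage. By the triangle inequality it is enough to
treat one stage. Call its units \emph{moving}, and call the columns of the
other family \emph{resting}. There are at least $2n$ resting columns. All
edges outside the moving arrays are independent and take each sign with
probability at least $\epsilon$.

\emph{Step 1: differentiate.}
At time $t\in[0,1]$, draw the moving arrays independently from the laws
$(1-t)\mu^U_-+t\mu^U_+$. Let $\Prob_t$ be the resulting law of the block
and $p_t$ the mass function of $D=D(E)$. The support of $p_t$ does not
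depend on $t$. For a moving unit $U$, obtain $\Prob^U_t$ from $\Prob_t$ by
replacing the array of $U$ with $x(\xi)$, where $\xi$ is uniform and
independent of all other edges. The product rule and
Lemma~\ref{lem:difference} give
\begin{equation}\label{eq:derivative}
 \partial_tp_t(y)=\sum_{U\text{ moving}}
     c_U\,\E^U_t\big[\xi_1\cdots\xi_\nu\,\one_{\{D=y\}}\big].
\end{equation}

\emph{Step 2: hide the signs.}
Fix a moving unit $U$. For each of its directions, choose $n$
\emph{detours} of the following form, where $l$ is a resting column and
$i,i'\in I$ are distinct rows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\hline
Direction & Edges of one detour & Signs along each path\\
\hline
$\delta_1$ & the path $u$--$l$--$v$ & $(+,-)$\\
$\delta_2$ & the path $j$--$i$--$j'$ & $(+,-)$\\
$\delta_3$ & the paths $u$--$l$--$i$--$j$ and $v$--$l$--$i'$--$j'$ & $(+,-,+)$\\
\hline
\end{tabular}
\end{center}
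Give different detours of $U$ different interior nodes. This takes at most
$2n$ resting columns and $3n$ rows of $I$. The detours of $U$ then share
no edge with one another or with any moving array. Detours of different
units may overlap.

The listed signs cancel at the interior nodes, so they give the detour
degree vector $\delta_a$. The opposite signs give $-\delta_a$. Each of
these two events has probability at least $\epsilon^6$.

Let $S_a$ be $\xi_a\delta_a$ plus the degree vectors of the $n$ detours in
direction $\delta_a$. Under $\Prob^U_t$ we have $D=S_1+\cdots+S_\nu+R$,
where $R$ comes from the remaining edges and
$(\xi_1,S_1),\ldots,(\xi_\nu,S_\nu),R$ are independent. Conditioning on
$S_1,\ldots,S_\nu,R$ therefore replaces each $\xi_a$ in the term for $U$
in \eqref{eq:derivative} by $\bar\xi_a=\E^U_t(\xi_a\mid S_a)$. Hence
\begin{equation}\label{eq:score}
 \partial_tp_t(y)=\E_t\big[W\one_{\{D=y\}}\big],\qquad
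 W=\sum_{U\text{ moving}}W_U,\qquad
 W_U=c_U\,\frac{d\Prob^U_t}{d\Prob_t}\,\bar\xi_1\cdots\bar\xi_\nu .
\end{equation}
Here $W_U$ is a function of the edges: we read $\xi$ from the array of
$U$, and set $W_U=0$ if that array is not of the form $x(\xi)$. Every
value of the array has $\Prob_t$-probability at least $\epsilon^4$, so
$d\Prob^U_t/d\Prob_t\le\epsilon^{-4}$. Independence and
Lemma~\ref{lem:hide} yield
\begin{equation}\label{eq:size}
 \E_tW_U^2\le4\epsilon^{-4}\prod_{a=1}^\nu\E^U_t\bar\xi_a^{\,2}
 \le C_\tau n^{-\nu}.
\end{equation}

\emph{Step 3: add the terms.}
Let $U\ne U'$ be moving pairs, and let $\bar\xi_1,\bar\xi_2,\bar\xi_3$
refer to $U$. The variable $W_{U'}$ involves only edges in the columns of
$U'$ and in resting columns. The factor $\bar\xi_2$ involves only $\xi_2$
and the detours in direction $\delta_2$, which lie in the columns of $U$.
Under $\Prob^U_t$ it is therefore independent of
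$(\bar\xi_1,\bar\xi_3,W_{U'})$, and
\[
 \E_t[W_UW_{U'}]
 =c_U\,\E^U_t[\bar\xi_2]\;\E^U_t[\bar\xi_1\bar\xi_3W_{U'}]=0 .
\]
Use this orthogonality for the at most $3n$ moving pairs, and the triangle
inequality for the at most $d$ moving single nodes. By \eqref{eq:size},
\[
 (\E_tW^2)^{1/2}\le C_\tau\big(dn^{-1/2}+\sqrt{3n}\;n^{-3/2}\big).
\]
By \eqref{eq:score}, $\partial_tp_t(y)/p_t(y)=\E_t(W\mid D=y)$. The Fisher
information $\sum_y(\partial_tp_t(y))^2/p_t(y)$ is thus at most $\E_tW^2$,
and
\[
 h(p_0,p_1)\le\int_0^1\big\|\partial_t\sqrt{p_t}\big\|_2\,dt
 \le\frac12\int_0^1(\E_tW^2)^{1/2}\,dt
 \le C_\tau\big(dn^{-1/2}+n^{-1}\big).\qedhere
\]
\end{proof}

\paragraph{From one block to the survey.}
Affinity is multiplicative over independent observations. By
Cauchy--Schwarz, it cannot decrease when an observation is replaced by a
function of it. We apply these two facts to blocks small enough that
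$h^2\le1$ in each.

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
Let the swapped nodes $u,v$ lie in $G_g$. Fix an integer
$q\ge\max\{3,10C_0B\}$ and put $n=\lfloor m/(5q)\rfloor$. Each set
$G_k\setminus\{u,v\}$ splits into opposite pairs and $|b_k|\le\sqrt{Bm}$
single nodes. Distribute the pairs, and separately the single nodes, as
evenly as possible among $q$ parts $J_{k,1},\ldots,J_{k,q}$. Each part
receives $m/(2q)+O(\sqrt m)$ pairs, a number between $2n$ and $3n$ for
large $m$. The numbers $d_{k,a}$ of single nodes in the parts satisfy
\[
 d_{k,a}\le\frac{\sqrt{Bm}}q+1,\qquad \sum_{a=1}^qd_{k,a}^2\le b_k^2 .
\]

Reading $a+1$ modulo $q$, form the blocks
\[
 E_{k,a}=\big(\{u,v\}\cup J_{g,a+1}\big)\times J_{k,a},
 \qquad 1\le k\le K,\quad 1\le a\le q .
\]
No two of them share an edge. For $k=g$ this holds because the unordered
pairs $\{a,a+1\}$ are distinct when $q\ge3$. The blocks contain all edges
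from $\{u,v\}$ to the other nodes, which are the only edges whose law the
swap changes. Block $E_{k,a}$ adds its row totals to the reports about
$G_k$ and its column totals to the reports about $G_g$. Thus $Y$ is a
function of the independent vectors $D(E_{k,a})$ and the edges outside the
blocks, and this function is the same under $s$ and $s'$.

Let $h_{k,a}$ be the Hellinger distance between the two laws of
$D(E_{k,a})$. Since $|J_{g,a+1}|\ge4n$, Proposition~\ref{prop:block} gives
\[
 h_{k,a}^2\le C_0\Big(\frac{d_{k,a}^2}n+\frac1{n^2}\Big)
 \le\frac{5C_0B}q+o(1)\le\frac12+o(1)\qquad(m\to\infty).
\]
All error terms depend only on $m,B,\tau$. So for $m\ge m_0(B,\tau)$ we
have $h_{k,a}^2\le1$ and $n\ge m/(6q)$. As $1-x/2\ge e^{-x}$ on $[0,1]$,
\[
 \aff(Q_s,Q_{s'})\ge\prod_{k,a}\Big(1-\frac{h_{k,a}^2}2\Big)
 \ge\exp\Big(-\sum_{k,a}h_{k,a}^2\Big)
 \ge\exp\{-C_0(6q\Lambda+36q^3\rho)\}.\qedhere
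\]
\end{proof}

\paragraph{Necessity in Theorem~\ref{thm:main}.}
Suppose $\Lambda+\rho\le B$. Then $m^3\ge r/B\to\infty$, so
Proposition~\ref{prop:swap} eventually applies. Take any labeling with
composition $b$ and choose $(m-|b_k|)/2$ disjoint opposite pairs in each
group $G_k$. They cover $r-\|b\|_1\ge r-\sqrt{rB}$ nodes. Define a prior
on $\Theta_r(M;b)$ by setting $\alpha=0$ and swapping each pair
independently with probability $1/2$.

Let $i$ belong to one of these pairs, and let $j$ be any node outside that
pair. Given the orientations of the other pairs, two equally likely
labelings $s,s'$ remain. They differ by a swap and give $p_{ij}$ the two
values $1/2\pm\kappa$. The squared distances from any real number to these
values have average at least $\kappa^2$. Hence every estimator of $p_{ij}$
has conditional mean squared error at least
\[
 \kappa^2\sum_y\min\{Q_s(y),Q_{s'}(y)\}
 \ge\frac{\kappa^2}2\aff(Q_s,Q_{s'})^2\ge\frac{\kappa^2}2e^{-2CB}.
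\]
The first inequality is Cauchy--Schwarz, using
$\sum_y\max\{Q_s(y),Q_{s'}(y)\}\le2$. Summing over such $(i,j)$ bounds the
Bayes risk, and hence the minimax risk:
\[
 \risk^Y_{r,b}(T)\ge\frac{(r-\sqrt{rB})(r-2)}{r(r-1)}\cdot
 \frac{\kappa^2}2e^{-2CB}.
\]
The right side has a positive limit, which proves the last assertion of
the theorem. If $\Lambda+\rho$ does not tend to infinity, it is bounded
along a subsequence, so the risk does not tend to zero.\qed

\section{Estimating labels at a given composition}\label{sec:upper}
We again begin at zero activity. The reports determine the signed counts
\[
 V_{ik}=2Y_{ik}-m+T_{ik}=\sum_{j\in G_k\setminus\{i\}}X_{ij}.
\]
The loss $L_r(P_{0,\widehat s},P_{0,s})$ equals $w^2$ times the fraction
of pairs with $\widehat s_i\widehat s_j\ne s_is_j$. We prove
Proposition~\ref{prop:upper} in two cases. Either the mean counts already
suffice, or almost every group is exactly balanced.

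\paragraph{Using the means when $\Lambda\ge\sqrt\rho$.}
Let $\widehat s_i$ be the sign of $\sum_kb_k(V_{ik}+wT_{ik})$, taking $+1$
at zero. This score has mean $ws_i\|b\|_2^2$. It involves distinct
independent edges, so its variance is at most $m\|b\|_2^2$. Chebyshev's
inequality gives $\Prob(\widehat s_i\ne s_i)\le1/(w^2\Lambda)$. The
expected loss is therefore at most $2/\Lambda$.

\paragraph{Using balanced groups when $\Lambda<\sqrt\rho$.}
We may assume $\rho\ge4$, since the loss never exceeds one. Then
$K\ge4m^2$, and in particular $m\le\sqrt r$. The number of groups with
$b_k\ne0$ is at most
\[
 \|b\|_2^2=m\Lambda<m\sqrt\rho=\sqrt K .
\]
Some groups are thus balanced, so $m$ is even. Call a pair of nodes
\emph{usable} if they lie in two different balanced groups. The fraction
of pairs that are not usable is at most $1/K+2/\sqrt K\le3/\sqrt\rho$.
For a usable pair with $i\in G_g$ and $j\in G_k$, put
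\[
 Z_{ij}=\sin\{\theta(V_{ik}+V_{jg})\},\qquad\theta=m^{-1/2}.
\]

\begin{lemma}[Signal from the shared edge]\label{lem:sine}
There is $\gamma\ge c_\tau m^{-3/2}$ such that $\E Z_{ij}=\gamma s_is_j$
for every usable pair.
\end{lemma}

\begin{proof}
Let $\varphi=\E e^{\ii\theta X_{ij}}=\cos\theta+\ii ws_is_j\sin\theta$.
The edge $ij$ occurs in both $V_{ik}$ and $V_{jg}$, and no other edge
does. By balance, the other $m-1$ edges in each count contribute $m/2-1$
factors $\varphi$ and $m/2$ factors $\overline\varphi$ to the
characteristic function. Therefore
\[
 \E e^{\ii\theta(V_{ik}+V_{jg})}
 =|\varphi|^{2m-4}\,\overline\varphi^{\,2}
   \,(\cos2\theta+\ii ws_is_j\sin2\theta).
\]
Since
$\overline\varphi^{\,2}=\cos^2\theta-w^2\sin^2\theta-\ii ws_is_j\sin2\theta$,
the imaginary part is $\gamma s_is_j$ with
\[
 \gamma=|\varphi|^{2m-4}\,w(1-w^2)\sin^2\theta\,\sin2\theta .
\]
The modulus $|\varphi|$ does not depend on the pair. Finally,
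$|\varphi|^{2m-4}\ge(1-1/m)^{m-2}\ge e^{-1}$ and $0<2\theta<\pi/2$, which
give the lower bound.
\end{proof}

Let $\widehat s$ maximize
\[
 F(z)=\sum_{\{i,j\}\text{ usable}}z_iz_jZ_{ij}
\]
over sign vectors with $T^\top z=b$. Put $\Delta=\max_z|F(z)-\E F(z)|$,
with the maximum over the same vectors. If $N(z)$ counts the usable pairs
with $z_iz_j\ne s_is_j$, Lemma~\ref{lem:sine} gives
$\E F(s)-\E F(z)=2\gamma N(z)$. Since $F(\widehat s)\ge F(s)$,
\begin{equation}\label{eq:errors}
 N(\widehat s)\le\Delta/\gamma .
\end{equation}

To bound $\Delta$, fix $z$. Then $F(z)$ is a sum of at most $K^2$
independent terms, one for each unordered pair of balanced groups:
\[
 \zeta_{gk}=\operatorname{Im}(\Phi_{gk}\Phi_{kg}),\qquad
 \Phi_{gk}=\sum_{i\in G_g}z_ie^{\ii\theta V_{ik}} .
\]
The counts $V_{ik}$, $i\in G_g$, are independent. They are identically
distributed because $G_k$ is balanced. As $\sum_{i\in G_g}z_i=0$, it
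follows that $\E\Phi_{gk}=0$. Hoeffding's inequality
\eqref{eq:hoeffding} for the real and imaginary parts gives
$\Prob(|\Phi_{gk}|^2>x)\le4e^{-x/(4m)}$. Since
$|\zeta_{gk}|\le\max\{|\Phi_{gk}|^2,|\Phi_{kg}|^2\}$, we obtain
\[
 \Prob(|\zeta_{gk}|>x)\le8e^{-x/(4m)} .
\]
Apply Bernstein's inequality \eqref{eq:bernstein}, using $Km=r$ and
$m\le\sqrt r$, and take a union bound over at most $2^r$ vectors. For a
sufficiently large absolute constant $C_1$,
\[
 \Prob(\Delta>C_1r^{3/2})
 \le2^{r+1}\exp\big\{-c\,r\min(C_1^2/16,\,C_1/4)\big\}\le e^{-r}.
\]
Outside this event, \eqref{eq:errors} gives
$N(\widehat s)/\binom r2\le C_\tau(m^3/r)^{1/2}=C_\tau/\sqrt\rho$. The
unusable pairs add at most $3/\sqrt\rho$ to the expected loss, and the
exceptional event adds at most $e^{-r}\le1/\sqrt\rho$. This completes the
proof of Proposition~\ref{prop:upper}.\qed

\paragraph{Sufficiency in Theorem~\ref{thm:main}.}
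If $\Lambda+\rho\to\infty$, then $\max\{\Lambda,\sqrt\rho\}\to\infty$.
By Proposition~\ref{prop:upper}, the risk of $P_{0,\widehat s}$ at zero
activity tends to zero uniformly over labelings with composition $b$.
Lemma~\ref{lem:activity} extends this convergence to all of
$\Theta_r(M;b)$.\qed

\section{What does the shorter argument cover?}\label{sec:scope}
The signal enters the two arguments only through the positive constants
$\epsilon$ and $w(1-w^2)$ and the size $\kappa$ of an error. This is why
it need not be weak. Treating the group of the swapped nodes like the
others also sharpens the affinity bound. Proposition~C.1 of
\citet{tseng2026} has exponent of order $\Lambda+\rho+1/m$, and
Proposition~\ref{prop:swap} removes the last term. In particular, when
$K=1$ and only degrees are reported, a swap has squared Hellinger distance
$O_\tau(m^{-2})$, where the earlier bound was $O_\tau(m^{-1})$.

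\citet{tseng2026} also proves results that go beyond the boundary,
including exponential risk bounds and a polynomial-time estimator that
adapts to unknown composition (Theorem~2.2 and Corollary~2.3 there). We
have not reproved those. Our estimator uses $b$, as the definition of
$\risk^Y_{r,b}(T)$ permits, and its second branch searches over sign
vectors.

\appendix
\section{Standard bounds}\label{sec:standard}

\subsection{Concentration}
If $S$ is a sum of $m$ independent variables with values in $[-1,1]$, then
\citep{hoeffding1963}
\begin{equation}\label{eq:hoeffding}
 \Prob(|S-\E S|>x)\le2e^{-x^2/(2m)},\qquad x>0 .
\end{equation}
Suppose $\zeta_1,\ldots,\zeta_N$ are independent and
$\Prob(|\zeta_l|>x)\le8e^{-x/a}$ for all $x>0$. Each $\zeta_l-\E\zeta_l$
then has subexponential norm at most an absolute multiple of $a$.
Bernstein's inequality \citep[Theorem~2.8.1]{vershynin2018} gives an
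absolute constant $c>0$ such that
\begin{equation}\label{eq:bernstein}
 \Prob\Big(\Big|\sum_{l=1}^N(\zeta_l-\E\zeta_l)\Big|>x\Big)
 \le2\exp\Big\{-c\min\Big(\frac{x^2}{Na^2},\frac xa\Big)\Big\},
 \qquad x>0 .
\end{equation}

\subsection{Nonzero activity}
The following change of measure is the one used by
\citet[Appendix~A.1]{tseng2026}.

\begin{lemma}\label{lem:activity}
If $\widehat P$ has entries in $[0,1]$ and $(\alpha,s)\in\Theta_r(M;b)$,
then
\[
 \E_{\alpha,s}L_r(\widehat P,P_{\alpha,s})
 \le2e^{M^2/2}\big\{\E_{0,s}L_r(\widehat P,P_{0,s})\big\}^{1/2}
   +\frac{M^2}{r(r-1)} .
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=\log(1+e^x)$, so that $\psi''=\sigma'\le1/4$. When a
Bernoulli logit moves from $x$ to $x+\beta$, the likelihood ratio has
second moment
\[
 \exp\{\psi(x+2\beta)-2\psi(x+\beta)+\psi(x)\}\le e^{\beta^2/4}
\]
under the original law. Multiplying over edges with
$\beta=\alpha_i+\alpha_j$ bounds the second moment of
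$d\Prob_{\alpha,s}/d\Prob_{0,s}$ by $e^{M^2}$. For
$\ell=L_r(\widehat P,P_{0,s})\in[0,1]$, Cauchy--Schwarz now gives
$\E_{\alpha,s}\ell\le e^{M^2/2}(\E_{0,s}\ell)^{1/2}$. The bound
$\sigma'\le1/4$ also gives $L_r(P_{0,s},P_{\alpha,s})\le M^2/\{2r(r-1)\}$.
Insert both estimates into
$L_r(\widehat P,P_{\alpha,s})\le2\ell+2L_r(P_{0,s},P_{\alpha,s})$.
\end{proof}

\section*{Statement on AI use}
Claude, an AI assistant, developed the proofs and wrote this paper. The
arguments have not been checked by computer.

\end{document}
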